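\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hA}{\widehat A}
\newcommand{\hT}{\widehat T}
\newcommand{\tens}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
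\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Bredon cohomology for compact Lie groups]{The Bredon equivariant cohomology of a point for compact Lie groups, up to bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $RO(G)$-graded Bredon cohomology of a point with constant integer coefficients, for every compact Lie group $G$ and in every degree, up to torsion whose exponent is bounded in terms of the dimension of a faithful representation. The answer is expressed through the cohomology of line bundles on an explicit scheme. Rationally it is exact and includes the products. We also find the degrees of maps between representation spheres up to a bounded factor, and we show that for the torus of rank three the calculation contains the interpolation problem for plane curves.
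\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group, possibly finite, and let $\mZ$ be the constant Mackey functor. Lewis, May, and McClure \cite{LMM} showed that Bredon cohomology with coefficients in $\mZ$ extends to an $RO(G)$-graded theory. Its value on a point is the collection of groups
\[ H^\alpha_G=[S^0,S^\alpha\wedge H\mZ]^G,\qquad \alpha\in RO(G), \]
and these record all maps between representation spheres in the category of $H\mZ$-modules. As in Dugger--Hazel \cite{DH}, degrees $k+V$ with $V$ an actual representation form the \dfn{positive cone}, degrees $k-V$ form the \dfn{negative cone}, and everything else is the \dfn{irregular region}.

For cyclic groups of odd order, \cite{DH} describes both cones, building on \cite{BD}. It also computes the rationalization and its integral image, and identifies the irregular region as the real difficulty. Zhang \cite{Zh} has since treated all degrees for all cyclic groups. There are calculations for elementary abelian $2$-groups \cite{HK,HS} and for several other finite groups \cite{GK,KL,Lu}, and there are structural results for general finite groups \cite{GM}. For tori, the negative cone is the cohomology of the orbit spaces studied in \cite{HuS}. We know of no earlier calculation in all degrees for a compact Lie group of rank two or more, even with rational coefficients.

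In this paper we show that a single formula covers all groups and all degrees, if one tolerates an error of bounded exponent. For abelian groups $X$ and $X'$, write $X\sim_c X'$ if there are homomorphisms in both directions whose two composites are multiplication by $c$. The point of the results below is that $c$ does not depend on the degree, and hardly depends on the group.
\medskip

We begin with the objects that appear in the answer. Let $A$ be a compact abelian Lie group with character group $\hA$, written additively. Choose a torus $T$ containing $A$, and let $L$ be the kernel of $\hT\ra\hA$. Put $P=\Sym(\hT)$, so that the characters of $T$ are linear functions on the affine space $\ft=\Spec P$ over $\Z$.

Let $\Sigma$ be a finite set of nontrivial characters that generates $\hA$ and contains at most one member of each pair $\pm\chi$. Lift each $\chi\in\Sigma$ to $T$, keeping the same name. Define
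\[ U=\text{the closure of the image of }\ \ft\lra \Spec(\Sym L)\times\prod_{\chi\in\Sigma}\PP^1_\Z . \]
To a virtual representation
\[ \tag{*} \alpha=m+\sum_{\chi\in\Sigma}n_\chi\,\chi \]
we attach the line bundle $\cO(\alpha)$ on $U$ obtained by restricting the external product of the bundles $\cO(n_\chi\cdot\infty)$. The elements of $L$ are functions on $U$, so there is a Koszul complex $\Lambda^\bullet L\tens\cO(\alpha)$, with $\Lambda^jL$ in cohomological degree $-j$. Set
\[ \cH^i(\alpha)=\mathbb H^i\bigl(U,\Lambda^\bullet L\tens\cO(\alpha)\bigr). \]
Giving all linear functions \dfn{weight} one splits this group into pieces $\cH^i(\alpha)_w$ for $w\in\Z$.

Now return to a general $G$, and let $N$ be the normalizer of a maximal torus. So $N=G$ when $G$ is finite. An \dfn{abelian part} of $G$ is a closed abelian normal subgroup $A\subseteq N$ of finite index, and we write $\Gamma=N/A$. Suppose that $\Gamma$ permutes $\Sigma$ up to sign. We call $\alpha\in RO(G)$ \dfn{adapted} if its restriction to $A$ has the form (*). In that case $\Gamma$ acts on $\cH^i(\alpha)_w$, as explained in Section~\ref{se:model}, and the determinant of $\alpha$ is a character $\det\alpha\colon\Gamma\ra\{\pm1\}$. Write $|\alpha|$ for the real dimension.

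\begin{thm}\label{th:main}
Let $A$ be an abelian part of the compact Lie group $G$, and suppose that $\hA$ can be generated by $r\geq1$ elements. There is a positive integer $c$, depending only on $r$, $|\Gamma|$, and the Lie algebra of $G$, such that for every $\Sigma$ and every adapted $\alpha$
\[ H^\alpha_G\ \sim_c\ \bigoplus_{i+2w=|\alpha|}\bigl(\cH^i(\alpha)_w\tens\det\alpha\bigr)^\Gamma . \]
After rationalizing, or localizing at a prime not dividing $c$, the two sides are isomorphic, and up to sign the isomorphisms take products to cup products.
\end{thm}

One can always choose $A$ so that every degree is adapted to some $\Sigma$, and Jordan's theorem lets one do this efficiently.

\begin{cor}\label{co:uniform}
For each $n$ there is an integer $c(n)$ with the following property. Every closed subgroup $G\subseteq U(n)$, finite or not, has an abelian part for which Theorem~\ref{th:main} applies to all $\alpha\in RO(G)$ with $c=c(n)$.
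\end{cor}

No such bound holds for the torsion itself. Its exponent is unbounded as $G$ runs through the finite subgroups of $U(n)$, and also as $\alpha$ varies for $G=S^1$; see Examples~\ref{ex:cyclic} and~\ref{ex:circle}.

The maximal torus is always an abelian part. For this choice we may take $T=A$ and $L=0$, so $U$ is just the closure of $\ft$ in a product of projective lines.

\begin{cor}\label{co:rational}
Let $G$ be a compact Lie group with maximal torus $T$, and let $W=N/T$. For every $\alpha\in RO(G)$ there is an isomorphism
\[ H^\alpha_G\tens\Q\ \cong\bigoplus_{i+2w=|\alpha|}\bigl(H^i(U_\Q,\cO(\alpha))_w\tens\det\alpha\bigr)^W . \]
Up to sign, these isomorphisms take products to cup products.
\end{cor}

We turn next to the integral image, which for odd cyclic groups is described in \cite{DH} by a formula involving lattice paths. Restriction to the maximal torus, followed by passage to Borel cohomology and the Thom isomorphism, gives a map
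\[ b\colon H^\alpha_G\lra H^{|\alpha|}(BT)\subseteq P. \]
When $|\alpha|=0$ this sends a map between spheres to its degree. For a finite subgroup $K\subseteq T$ put
\[ P_K=\Sym\bigl(\widehat{T/K}\bigr)\subseteq P \qquad\text{and}\qquad \nu_K(\alpha)=\prod_{\chi\in\Sigma}|\chi(K)|^{n_\chi}\in\Q_{>0}. \]

\begin{thm}\label{th:image}
Let $|\alpha|=2w$, and let $D(\alpha)$ be the group of polynomials $f\in P$ of weight $w$ such that $W$ acts on $f$ through $\det\alpha$ and
\[ \nu_K(\alpha)\cdot f\in P_K\quad\text{for all finite subgroups }K\subseteq T. \]
There is a positive integer $c$ depending only on $G$ such that $c\,D(\alpha)\subseteq b(H^\alpha_G)\subseteq D(\alpha)$.
\end{thm}

For instance, suppose that $V$ and $V'$ have the same dimension and the same determinant. If there is an $H\mZ$-module map $S^V\ra S^{V'}$ of degree $d$, then $\nu_K(V)$ divides $d\,\nu_K(V')$ for all $K$. Conversely, if these divisibilities hold then there is a map of degree $cd$.

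It is natural to ask for a closed formula in place of sheaf cohomology. The following result shows what such a formula would have to include.

\begin{prop}\label{pr:interpolation}
Let $T$ be the torus of rank three. Given distinct points $z_1,\ldots,z_s$ of $\PP^2(\Q)$ and positive integers $m_1,\ldots,m_s,w$, there is an $\alpha\in RO(T)$ such that $b(H^\alpha_T)\tens\Q$ is the space of forms of degree $w$ that vanish to order at least $m_j$ at each $z_j$.
\end{prop}

Our calculation is not complete, because we do not determine the error. In particular Theorem~\ref{th:main} says nothing about a finite group whose order divides $c$, and this includes the small $2$-groups. For finite groups its force lies in its uniformity.
\medskip

The proof has four steps. We compute the positive cone of a torus exactly. We then invert Euler and orientation classes in all possible ways, which expresses the irregular region in terms of the positive cone and produces a spectral sequence. Next, the power maps of the torus act on this spectral sequence, and they bound its differentials and extensions. Finally we pass from $A$ to $G$.

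Several of these ideas have earlier sources. The induction in Section~\ref{se:positive} adapts an argument of Hausmann and Schwede \cite{HS} for elementary abelian $2$-groups. Covering by localizations of Euler and orientation classes comes from Balmer and Gallauer \cite{BG}; see also \cite{GM}. Hyperplane arrangements enter this subject in \cite{HK,K}, and over a field the variety $U$ for a torus is the one studied by Ardila and Boocher \cite{AB}. Our filtration is modelled on the even filtration of \cite{HRW}. Power operations are used to control spectral sequences in the same way by Soul\'e \cite{S} and Totaro \cite{T}. The algebraic model of Greenlees and Shipley \cite{GS} is a different approach to rational torus-equivariant questions, and we do not use it.

\subsection{Notation and terminology}
The letter $\ell$ denotes a prime, and $v_\ell$ is the $\ell$-adic valuation. A character of an abelian group is also regarded as a real representation of dimension two. The unit sphere of $V$ is $S(V)$, and $M^G$ denotes the categorical fixed points of a $G$-spectrum $M$. If $X\sim_cX'$ and $X'\sim_{c'}X''$ then $X\sim_{cc'}X''$; we use this without comment.

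\section{$H\mZ$-modules for compact Lie groups}
\label{se:modules}

This section fixes notation and collects the facts about spheres that we will need.

\subsection{Review}
We work in the symmetric monoidal $\infty$-category of genuine $G$-spectra, and we write $H=H_G$ for $H\mZ$. The Mackey functor $\mZ$ is the quotient of the Burnside functor by the elements of Euler characteristic zero. Since the Burnside functor is the unit for the box product, $H$ is a commutative algebra. On a based $G$-complex $X$ it represents $\widetilde H^*(X/G;\Z)$. See \cite{LMM} and \cite[Chapters IX and XIII]{M}.

Put $M(\alpha)=S^{\alpha-|\alpha|}\wedge H$ and $H^k\langle\alpha\rangle=\pi_{-k}M(\alpha)^G$, so that $H^\alpha_G=H^{|\alpha|}\langle\alpha\rangle$. We will use three standard properties.
\begin{enumerate}[(P1)]
\item A homomorphism $f\colon G'\ra G$ gives a unique map of commutative algebras $f^*H_G\ra H_{G'}$, which is an equivalence if $f$ is injective. If $f$ is surjective then $H^\alpha_G\ra H^{f^*\alpha}_{G'}$ is an isomorphism, since it comes from a map of cohomology theories that is an isomorphism on orbits.
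\item The ring of homotopy classes of self-maps of $M(\alpha)$ is $H^0_G=\Z$. So an equivalence $M(\alpha)\ra M(\beta)$ is determined by its underlying degree. The same holds after inverting primes.
\item If $A\subseteq N$ is normal of finite index, then restriction followed by transfer is multiplication by $[N:A]$ on $H^\alpha_N$. The other composite is $\sum_{\gamma\in N/A}\gamma$.
\end{enumerate}

\subsection{Euler and orientation classes}
Let $\chi$ be a nontrivial character of a torus $T$, with kernel $K$. The inclusion $S^0\ra S^\chi$ gives the \dfn{Euler class} $a_\chi\in H^\chi_T$. Since $S(\chi)=T/K$, there is an exact sequence
\begin{equation}\label{eq:gysin}
\cdots\lra H_T^{\beta-\chi}\xrightarrow{\ a_\chi\ }H_T^\beta\lra H_K^\beta\lra H_T^{\beta-\chi+1}\lra\cdots .
\end{equation}
Taking $\beta=\chi-2$ shows that $H^{\chi-2}_T\ra H^0_K=\Z$ is an isomorphism. The \dfn{orientation class} $u_\chi$ is the preimage of $1$. For the trivial character set $u_\chi=1$ and $a_\chi=0$. Both kinds of class are natural in $T$.

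Each $u_\chi$ becomes a unit in Borel cohomology. Dividing by these units gives multiplicative maps
\[ b\colon H^*\langle\alpha\rangle\lra H^*(BT)=P,\qquad b(u_\chi)=1,\quad b(a_\chi)=\chi. \]

\begin{lemma}\label{le:power}
Let $k$ be a nonzero integer. After inverting $k$ there is an equivalence $M(\chi)\ra M(k\chi)$ that takes $u_\chi$ to $u_{k\chi}$ and $ka_\chi$ to $a_{k\chi}$.
\end{lemma}

\begin{proof}
Consider the $k$th power map $S(\chi)\ra S(k\chi)$. On orbit spaces for a closed subgroup it is either a map of points or a covering of circles with degree dividing $k$. Its suspension $S^\chi\ra S^{k\chi}$ therefore induces an equivalence on $F(-,H[1/k])$, and so by duality on $-\wedge H[1/k]$. This map has degree $k$ and preserves Euler classes. Divide it by $k$.
\end{proof}

If $s$ is a monomial in the $a$- and $u$-classes, write $H[s^{-1}]$ for the telescope of multiplication by $s$. This is the finite localization of $H$ away from the cofiber of $s$, so it is an idempotent commutative $H$-algebra.

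Given a finite set $\Sigma$ of nontrivial characters, a subset $I\subseteq\Sigma$, and a nonempty set $J$ of such subsets, define
\[ s_I=\prod_{\chi\in I}a_\chi\prod_{\chi\notin I}u_\chi,\qquad s_J=\prod_{I\in J}s_I. \]

\begin{lemma}\label{le:cover}
For every $H_T$-module $M$ the map $M\ra\lim_J M[s_J^{-1}]$ is an equivalence.
\end{lemma}

\begin{proof}
First we claim that a module $Z$ with $Z[a_\chi^{-1}]=Z[u_\chi^{-1}]=0$ is zero. The cofiber of $a_\chi$ on $Z$ is, up to a twist, $F(S(\chi)_+,Z)$. This is coinduced from $\ker\chi$, so $u_\chi$ acts invertibly on it. If $Z[a_\chi^{-1}]=0$ then $Z$ is a colimit of extensions of twists of this cofiber. Hence $Z=Z[u_\chi^{-1}]=0$.

Applying the claim to each $\chi$ in turn shows that a module with $Z[s_I^{-1}]=0$ for all $I$ is zero. The fiber of the map in the lemma is such a module, because inverting $s_I$ makes the augmented cube constant in the direction $I$.
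\end{proof}

\section{The positive cone for a torus}
\label{se:positive}

For a sum of characters $V=\chi_1+\cdots+\chi_m$, let $R(V)\subseteq P$ be the subgroup spanned by the products $\prod_{i\in I}\chi_i$ with $I\subseteq\{1,\ldots,m\}$. These products are the images under $b$ of the $au$-monomials.

\begin{prop}\label{pr:positive}
For every torus $T$ and every such $V$, the map $b\colon H^*\langle V\rangle\ra P$ is injective with image $R(V)$.
\end{prop}

\begin{proof}
It is enough to prove this after localizing at each prime $\ell$. We use induction on $m$, for all tori at once. The result is clear if all of the $\chi_i$ are trivial, and in particular if $m=0$.

By (P1) we may replace $T$ by its image in the unitary group of $V$. Then the $\chi_i$ generate $\hT$, so one of them, say $\chi_1$, does not lie in $\ell\hT$. The identity component $T'$ of $K=\ker\chi_1$ then has index prime to $\ell$ in $K$. Put $V'=V-\chi_1$ and $P'=\Sym(\widehat{T'})$.

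Over $T'$ we have $M(V)=M(V')$, so by induction $H^*_{T'}\langle V\rangle$ is spanned by $au$-monomials. These are restricted from $T$. The map $H^*_K\langle V\rangle\ra H^*_{T'}\langle V\rangle$ is injective by (P3). It is therefore an isomorphism, and restriction from $T$ to $K$ is surjective in all integer shifts of the degree $V$. So (\ref{eq:gysin}) breaks into short exact sequences
\[ 0\lra H^{*-2}_T\langle V'\rangle\xrightarrow{\ a_{\chi_1}\ }H^*_T\langle V\rangle\lra H^*_{T'}\langle V'\rangle\lra0 . \]
By induction the outer terms are spanned by $au$-monomials, and hence so is the middle term. The sequence maps under $b$ to the $\ell$-locally exact sequence
\[ 0\lra P\xrightarrow{\ \chi_1\ }P\lra P'\lra0. \]
The two outer maps are injective by induction, so the middle one is as well.
\end{proof}

\section{The algebraic model}
\label{se:model}

Here we look more closely at the groups $\cH^i(\alpha)$. Fix $A$ and $\Sigma$, together with an action of a finite group $\Gamma$ on $A$ that permutes $\Sigma$ up to sign. A \dfn{presentation} is a torus $T\supseteq A$ with lifts of the elements of $\Sigma$.

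The scheme $U$ is integral and is projective over $\Spec(\Sym L)$. It is covered by affine charts $U_I$, for $I\subseteq\Sigma$. Inside the fraction field of $P$ we have
\[
\cO(U_I)=\Z\bigl[\,L,\ \chi^{-1}\ (\chi\in I),\ \chi\ (\chi\notin I)\,\bigr],\qquad
\cO(\alpha)(U_I)=\Bigl(\prod_{\chi\in I}\chi^{n_\chi}\Bigr)\cO(U_I).
\]
Write $U_J=\bigcap_{I\in J}U_I$.

Equivalently, $U$ is the multigraded Proj of the Rees algebra of the submodules $\Sym L+\chi\Sym L$ of $P$. Such a submodule does not change when $\chi$ is negated or altered by an element of $L$. So neither $U$ nor the sheaf of rational functions $\cO(\alpha)$ depends on the lifts. It also follows that if the action of $\Gamma$ extends to $T$ and $\alpha$ is $\Gamma$-invariant, then $\Gamma$ acts on $\cH^i(\alpha)_w$.

We call a presentation \dfn{symmetric} if the action extends to $T$ in a way that permutes the lifts up to sign. One always exists. Take $\hT$ to be free abelian on symbols $x_\chi$ for $\chi\in\Sigma$. When $\gamma\chi=\pm\chi'$, set $\gamma x_\chi=\pm x_{\chi'}$, using the plus sign if $\chi'$ has order two. If $A$ is a torus then $T=A$ is also symmetric.

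\begin{lemma}\label{le:independent}
The groups $\cH^i(\alpha)_w$ and their products do not depend on the presentation. Among presentations to which the action of $\Gamma$ extends, neither does the action on these groups.
\end{lemma}

\begin{proof}
Given two presentations, the fiber product of their character lattices over $\hA$ gives a third that surjects onto both. It carries an action of $\Gamma$ if they do. So it suffices to consider a surjection $\hT'\ra\hT$ over $\hA$, say with kernel $L'$. This induces a natural map of the corresponding Koszul hypercohomology groups.

Choose a splitting $\hT'=\hT\oplus L'$, and take the lifts in $\hT$. Then $U'=U\times\Spec(\Sym L')$, and the new Koszul complex is the old one tensored with the Koszul resolution of $\Z$ over $\Sym L'$. So the natural map is an isomorphism.
\end{proof}

\begin{lemma}\label{le:amplitude}
Suppose that $\hA$ can be generated by $r\geq1$ elements. Then $\cH^i(\alpha)$ is finitely generated, and it vanishes unless $1-r\leq i\leq r$.
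\end{lemma}

\begin{proof}
The group is finitely generated over $\Sym L$ by projectivity, and $L$ acts on it by zero. This gives the first claim.

By Lemma~\ref{le:independent} we may take $T$ of rank $r$. Then $U$ is integral and flat over $\Z$ of dimension $r+1$, so its fibers over $\Spec(\Sym L)$ have dimension at most $r$. Coherent cohomology on $U$ therefore vanishes above degree $r$.

The lattice $L$ has rank at most $r$. If it is nonzero then its first basis element is a nonzerodivisor on $\cO(\alpha)$. In either case the Koszul complex is exact in degrees below $1-r$.
\end{proof}

We will see in Proposition~\ref{pr:abelian} that there is no error when $G=A$ and $r=1$. So the next two examples compute actual Bredon cohomology groups.

\begin{example}\label{ex:cyclic}
Let $A=C_n\subseteq S^1$, and let $\Sigma$ consist of the standard character $\lambda$. Then $U$ is the hypersurface $yu=na$ in $\mathbb A^1\times\PP^1$, and the Koszul complex sets $y=0$. So we are computing the cohomology of line bundles on
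\[ \Proj\Z[a,u]/(na). \]
The global sections give the positive cone and the classes $n/u^j$. The first cohomology has a copy of $\Z/n$ for each \v Cech cocycle $1/(u^ia^j)$ with $i,j\geq1$. The cocycle $1/(ua)$ lies in degree $3-2\lambda$, which is the degree of the $\gamma$-class of \cite{DH}. So for these degrees the formal symbol $\Omega$ of \cite[Section 6]{DH} can be read as the \v Cech coboundary.
\end{example}

\begin{example}\label{ex:circle}
Let $A=S^1$ and $P=\Z[x]$. Take $\Sigma=\{x,\ell x\}$, with $n_x=-j$ and $n_{\ell x}=j$ for some $j\geq1$, and take $m=-1$. The scheme $U$ is covered by the spectra of $\Z[x]$, $\Z[x^{-1},\ell x]$, and $\Z[(\ell x)^{-1}]$. The overlap of the first and third lies in the second.

In weight $-1$ the sections of $\cO(\alpha)$ on these charts are $0$, $\ell^{j-1}x^{-1}\Z$, and $\ell^{j-1}x^{-1}\Z$. On the two consecutive overlaps they are $x^{-1}\Z$ and $\ell^{j-1}x^{-1}\Z$. Hence $H^\alpha_{S^1}\cong\cH^1(\alpha)_{-1}\cong\Z/\ell^{j-1}$.
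\end{example}

\section{The irregular region}
\label{se:irregular}

We now compute $H^\alpha_A$ for a compact abelian group $A$ and any $\alpha$ of the form (*). Fix a symmetric presentation, and use the lifts to regard $\alpha$ as a virtual representation of $T$.

Let $Q=T/A$, a torus with character group $L$. Choose a finite $\Gamma$-stable set $\Theta\subseteq L-\{0\}$ that contains a basis, and put $u_\Theta=\prod_{\theta\in\Theta}u_\theta$. Define
\[ B=H_Q[u_\Theta^{-1}]^Q\qquad\text{and}\qquad X_J=M(\alpha)[u_\Theta^{-1},s_J^{-1}]^T. \]
Inflation makes $X_J$ a module over the commutative $\Z$-algebra $B$, and restriction to the trivial group gives a map $B\ra\Z$.

The homotopy groups of $B$ and $X_J$ are colimits of groups in the positive cone. So by Proposition~\ref{pr:positive} they vanish in odd degrees, and in even degrees they are
\[ \pi_{-2w}B=\Sym^wL,\qquad \pi_{-2w}X_J=\cO(\alpha)(U_J)_w. \]
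For example, when $J=\{I\}$ the colimit is the union over $j$ of the groups
\[ \Bigl(\prod_{\chi\in I}\chi\Bigr)^{-j}R\Bigl(\sum_{\chi}(n_\chi+j)\chi+j\sum_\theta\theta\Bigr), \]
and this union is $\cO(\alpha)(U_I)$.

\begin{lemma}\label{le:basechange}
For an $H_T[u_\Theta^{-1}]$-module $M$, restriction induces an equivalence $M^T\tens_B\Z\ra M^A$.
\end{lemma}

\begin{proof}
For any $H_Q[u_\Theta^{-1}]$-module $Z$ there is a natural map $Z^Q\tens_BM^T\ra(Z\tens M)^T$, where on the right $Z$ has been inflated to $T$. It is an equivalence when $Z$ is the unit, and hence whenever $Z$ is finitely built from the unit.

Take $Z=F(Q_+,H_Q[u_\Theta^{-1}])$. For a basis $\theta_1,\ldots,\theta_s\in\Theta$ we have $Q=\prod_jS(\theta_j)$, so $Z$ is the tensor product of the cofibers of the $a_{\theta_j}$. Since $u_{\theta_j}$ is invertible, each $a_{\theta_j}$ is a map between shifts of the unit. So the natural map is an equivalence for this $Z$. Finally, $Z^Q=\Z$ and $(Z\tens M)^T=M^A$.
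\end{proof}

\begin{prop}\label{pr:spseq}
There is a strongly convergent multiplicative spectral sequence
\[ \cH^i(\alpha)_w\ \Longrightarrow\ H_A^{i+2w}\langle\alpha\rangle, \]
whose $j$th differential changes $(i,w)$ to $(i+2j+1,w-j)$.
\end{prop}

\begin{proof}
For a $\Z$-module spectrum $X$ let $FX$ be the increasing filtration $F_wX=\tau_{\geq-2w}X$. This construction is lax symmetric monoidal, so we may form the filtered object
\[ F(\alpha)=\lim_J\ \bigl(FX_J\tens_{FB}F\Z\bigr). \]
The limit is finite, and $u_\Theta$ restricts to $1$ on $A$. So Lemmas~\ref{le:basechange} and~\ref{le:cover} identify the colimit of $F(\alpha)$ with $M(\alpha)^A$.

Compute the relative tensor product by the bar construction over $\Z$. Since $\Sym L$ is free over $\Z$, the $w$th graded piece of the $q$th term is the discrete group
\[ \bigl(\cO(\alpha)(U_J)\tens(\Sym L)^{\tens q}\bigr)_w, \]
placed in homotopical degree $-2w$. So $\gr_wF(\alpha)$ is the corresponding shift of the total complex of a \v Cech--bar double complex. Antisymmetrization gives a natural multiplicative quasi-isomorphism from the Koszul complex to the bar complex. We conclude that $\pi_{-i-2w}\gr_wF(\alpha)=\cH^i(\alpha)_w$.

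As an $FB$-module, $F\Z$ is the finite Koszul complex on a basis of $L$; this can be checked on associated graded objects, since both vanish in negative filtration. So the connectivity of $F_w(\alpha)$ tends to infinity as $w\ra-\infty$. Together with Lemma~\ref{le:amplitude}, this gives strong convergence.

The pairings $M(\alpha)\tens M(\beta)\ra M(\alpha+\beta)$ induce pairings of filtered objects. On associated graded objects these are induced by multiplication of rational functions, so they give the cup product.
\end{proof}

\subsection{Operations}
Localize at a prime $\ell$, and fix an integer $k\geq1$ prime to $\ell$. Let $\gamma\in\Gamma$, and let $f$ be the endomorphism of $T$ that acts on characters by $k\gamma$. It preserves $A$, and so it also acts on $Q$.

Pullback along $f$ takes the $a$- and $u$-classes of a character $\chi$ to those of $k\gamma\chi$. By Lemma~\ref{le:power} these are unit multiples of the classes of $\pm\gamma\chi$. Our localizations are idempotent, so the map $f^*H\ra H$ extends uniquely to all of them, permuting the sets $J$. In particular $f$ induces an endomorphism of $B$.

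Lemma~\ref{le:power} also gives an equivalence $M(f^*\alpha)\ra M(\gamma\alpha)$ of degree one, and this is unique by (P2). We obtain a map of filtered objects $F(\alpha)\ra F(\gamma\alpha)$. By uniqueness, these maps are compatible up to homotopy with products and with composition of endomorphisms.

On $\pi_*X_J$ and $\pi_*B$ the map is multiplicative, preserves the $u$-classes, and sends $\chi=a_\chi/u_\chi$ to $k\gamma\chi$. So it is given by the action of $f$ on rational functions. There are two cases of interest.
\begin{enumerate}[(1)]
\item When $\gamma=1$ we get a multiplicative operation $\psi$ on the spectral sequence and on its abutment. It acts on $\cH^i(\alpha)_w$ as multiplication by $k^w$.
\item When $k=1$ and $\alpha$ is invariant we get an action of $\Gamma$, which we call the \dfn{normalized action}. It commutes with $\psi$, and on $\cH^i(\alpha)_w$ it is the action of Section~\ref{se:model}.
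\end{enumerate}

\begin{prop}\label{pr:abelian}
Suppose that $\hA$ can be generated by $r\geq1$ elements. Let $k\geq2$ be prime to $\ell$, and put $e=\prod_{j=1}^{r-1}(k^j-1)$. After localizing at $\ell$ the following hold.
\begin{enumerate}[(a)]
\item Every element of $e\cdot\cH^i(\alpha)_w$ is a permanent cycle.
\item One has $H^\alpha_A\sim_{e^6}\bigoplus_{i+2w=|\alpha|}\cH^i(\alpha)_w$. If $\alpha$ is invariant, the maps in both directions commute with the normalized action.
\item Suppose that $\ell>2r$, or that we work rationally. Then the two sides of (b) are isomorphic, compatibly with products and with the normalized action.
\end{enumerate}
\end{prop}

\begin{proof}
The $j$th differential commutes with $\psi$ and lowers the weight by $j$, so it is killed by $k^j-1$. By Lemma~\ref{le:amplitude} it vanishes for $j\geq r$. This proves (a). It also shows that $e$ kills the subgroup of all boundaries. So multiplication by $e$ defines maps in both directions between $\cH^i(\alpha)_w$ and the corresponding $E_\infty$-term, and these are equivalent under $\sim_{e^2}$.

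Next let $X=H^\alpha_A$, with its filtration $F_w$ and quotients $X_w$. By Lemma~\ref{le:amplitude}, the nonzero quotients have weights in a set of $r$ consecutive integers. In the following, $w$ and $w'$ range over this set. Define
\[ e_w=\prod_{w'\neq w}(k^w-k^{w'}),\qquad t_w=\frac{e^2}{e_w}\prod_{w'\neq w}(\psi-k^{w'}). \]
This makes sense because $e_w$ divides $e^2$ in $\Z_{(\ell)}$.

The operator $\psi-k^w$ maps $F_w$ into $F_{w-1}$. So $t_w$ maps $X$ into $F_w$, kills $F_{w-1}$, and acts on $X_w$ as $e^2$. Moreover $t_wt_{w'}=0$ for $w\neq w'$, and $\sum_wt_w=e^2$ by Lagrange interpolation. The operators $t_w$ therefore induce maps $X\ra\bigoplus X_w$ and $\bigoplus X_w\ra X$, and both composites are $e^4$. All of these maps commute with the normalized action. This proves (b).

For (c), take $k$ to be a primitive root modulo $\ell$; in the rational case any $k\geq2$ will do. Then $k^j-1$ is a unit for $1\leq j\leq2r-1$. The spectral sequence collapses, and the $t_w/e^2$ split $X$ into eigenspaces of $\psi$ that map isomorphically onto the $X_w$.

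A product of eigenvectors of weights $w$ and $w'$ has eigenvalue $k^{w+w'}$. By Lemma~\ref{le:amplitude}, every weight occurring in the degree of the product differs from $w+w'$ by at most $2r-1$. So the product lies in the summand of weight $w+w'$, where it is computed by the spectral sequence.
\end{proof}

\section{Change of groups}
\label{se:change}

It remains to pass from an abelian part to the whole group. We use Oliver's solution of the Conner conjecture \cite{O}; see also \cite[Chapter IX]{M}. It implies that if a compact Lie group $K$ acts smoothly on a compact manifold that is $\Q$-acyclic, then the orbit space is $\Q$-acyclic.

\begin{prop}\label{pr:normalizer}
There is a positive integer $c'$, depending only on the Lie algebra $\mathfrak g$ of $G$, that kills the kernel and cokernel of $H^\alpha_G\ra H^\alpha_N$ for every $\alpha$.
\end{prop}

\begin{proof}
Let $\fs=[\mathfrak g,\mathfrak g]$. Then $G/N$ is the manifold $Y$ of Cartan subalgebras of $\fs$, and $G$ acts on it through the compact group $\Aut(\fs)$. The manifold $Y$ is the quotient of a flag manifold by the free action of its Weyl group. The rational cohomology of the flag manifold is the regular representation of that group, so $Y$ is $\Q$-acyclic.

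Let $Z$ be the cofiber of $Y_+\ra S^0$, and consider the $H_{\Aut(\fs)}$-module $F(Z,H)$. Its homotopy groups at a closed subgroup $K$ are the groups $\widetilde H^*(Z/K;\Z)$, and these are torsion by Oliver's theorem. So $F(Z,H)$ is a compact module with trivial rationalization. Its identity map is therefore killed by some positive integer $c'$.

By (P1) and base change along $G\ra\Aut(\fs)$, the same integer kills the identity of $F(Z,H_G)$. So it kills $\widetilde H_G^\beta(Z)$ for all $\beta$. Now use the long exact sequence for the cofibration $G/N_+\ra S^0\ra Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{co:rational}]
Proposition~\ref{pr:normalizer} implies that $H^\alpha_G\sim_{(c')^2}H^\alpha_N$. By (P3) we have $H^\alpha_N\sim_{|\Gamma|}(H^\alpha_A)^\Gamma$, where $\Gamma$ acts by conjugation.

An element $g\in N$ acts on $H^\alpha_A$ by pulling back along conjugation and then using $g$ to identify the pulled-back sphere with $S^\alpha$. This identification has degree $\det\alpha(g)$, whereas the one used for the normalized action has degree one. By (P2), the conjugation action is the normalized action twisted by $\det\alpha$.

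Now apply Proposition~\ref{pr:abelian} and take invariants. Use part (c) for $\ell>2r$, and part (b) with $k=\ell+1$ for the finitely many other primes. This gives an integer $c$, depending only on the stated data, for which the equivalence $\sim_c$ holds after localizing at each prime. We may take $c$ to be divisible by $c'$, by $|\Gamma|$, and by all primes up to $2r$.

Both sides are finitely generated. The local equivalences show that they have the same rank, and they restrict to equivalences of the primary torsion subgroups. So the two sides are equivalent under $\sim_c$ integrally.

After rationalizing or localizing away from $c$, restriction from $G$ to $A$ is a multiplicative isomorphism onto the invariants. The last claim of the theorem then follows from Proposition~\ref{pr:abelian}(c). The corollary is the case in which $A$ is the maximal torus.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:uniform}]
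Jordan's theorem \cite[\S36]{CR} gives a number $J(n)$ such that every finite subgroup of $U(n)$ has an abelian subgroup of index at most $J(n)$.

Let $T_0$ be a maximal torus of $G$ and let $W=N/T_0$. The class of this extension in $H^2(W;T_0)$ is killed by $|W|$, so it comes from the $|W|$-torsion subgroup of $T_0$. Thus $N=T_0E$ for a finite subgroup $E$.

The centralizer $C$ of $T_0$ in $N$ has index at most $n!$, because $N/C$ faithfully permutes the weights of $T_0$ on $\C^n$. Choose an abelian subgroup $E'\subseteq E\cap C$ of index at most $J(n)$. Then $T_0E'$ is abelian and has index at most $n!\,J(n)$ in $N$. The intersection $A_1$ of its conjugates is normal, and its index is again bounded in terms of $n$.

Let $A$ be the group of squares in $A_1$. A closed abelian subgroup of $U(n)$ can be diagonalized, so the character groups of $A_1$ and $A$ are generated by $n$ elements. In particular $[A_1:A]\leq2^n$. The one-dimensional real representations of $A_1$ are trivial on $A$, and its other irreducible real representations are complex characters. So every $\alpha\in RO(G)$ is adapted to a suitable $\Sigma$.

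Finally, only finitely many isomorphism classes of Lie algebras occur for $G\subseteq U(n)$. So we need only finitely many of the constants from Theorem~\ref{th:main}, and we let $c(n)$ be their product.
\end{proof}

\begin{example}
Let $G=SU(2)$. Then $U_\Q=\PP^1$ and $\cO(\alpha)=\cO(d\cdot\infty)$, where $d=\sum n_\chi$. The zeroth cohomology has basis $x^w$ for $0\leq w\leq d$, and the first has basis $x^w$ for $d<w<0$. The Weyl group acts on $x^w$ by $(-1)^w$.

So $H^\alpha_G\tens\Q$ is one-dimensional if $|\alpha|=2w$ with $w$ even and $0\leq w\leq d$, or if $|\alpha|=2w+1$ with $w$ even and $d<w<0$. It is zero otherwise. For three copies of the adjoint representation $V$, this says that the reduced rational cohomology of $S^{3V}/G$ is one copy of $\Q$ in degree $6$. This agrees with the fact that $S(3V)/G$ is the double of a $5$-ball.
\end{example}

\section{The integral image}
\label{se:image}

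In this section $A=T$ is a torus and $L=0$. We first describe the global sections of $\cO(\alpha)$.

For a subspace $\fk$ of the rational vector space $\ft(\Q)$, let $\deg_\fk f$ be the degree of the polynomial $f(x+y)$ in the variable $y\in\fk$. If $f$ is homogeneous of weight $w$, then $w-\deg_\fk f$ is its order of vanishing along $\fk$. When all $n_\chi\geq0$, part (b) below is closely related to results of \cite{AP,Be}.

\begin{prop}\label{pr:sections}\mbox{}
\begin{enumerate}[(a)]
\item $H^0(U,\cO(\alpha))$ consists of the $f\in P$ such that $\nu_K(\alpha)f\in P_K$ for all finite subgroups $K\subseteq T$.
\item $H^0(U_\Q,\cO(\alpha))$ consists of the $f\in P\tens\Q$ such that $\deg_\fk f\leq\sum_{\chi|_\fk\neq0}n_\chi$ for all $\fk$.
\end{enumerate}
\end{prop}

\begin{proof}
Finite subgroups $K$ correspond to sublattices $\Lambda=\widehat{T/K}$ of finite index in $\hT$, and $|\chi(K)|$ is the order of $\chi$ modulo $\Lambda$. Fix a prime $\ell$. Let $v_\Lambda(f)$ be the least $\ell$-adic valuation of a coefficient of $f$, written in a basis of $\Lambda$. By Gauss's lemma this is a valuation, and
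\[ \min\{0,v_\Lambda(\chi)\}=-v_\ell|\chi(K)|. \]
So in both parts the conditions have the form
\[ \tag{**} v(f)\geq\sum_\chi n_\chi\min\{0,v(\chi)\}, \]
where $v$ runs through the valuations $v_\Lambda$ for all $\ell$ in (a), and through the valuations $-\deg_\fk$ in (b).

A global section is a polynomial, because $U_\emptyset=\ft$. Given $v$, let $I=\{\chi\mid v(\chi)<0\}$. Then $v$ is non-negative on $\cO(U_I)$, so every section over $U_I$ satisfies (**).

For the converse we reduce to the positive cone. Suppose that $f$ satisfies (**), and choose $j\geq0$ so that $V=\sum(n_\chi+j)\chi$ is an actual representation. For each $I$, the polynomial $f\prod_{\chi\in I}\chi^j$ satisfies (**) for $V$. If this implies that it lies in $R(V)$, or in $R(V)\tens\Q$ for part (b), then $f$ is a section over $U_I$.

So let $V=\chi_1+\cdots+\chi_m$ be any sum of characters, and let $f$ satisfy (**) for $V$. We use induction on $m$, for all tori at once.

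For (a) it suffices to show that $f\in R(V)_{(\ell)}$, using only the conditions at $\ell$. We first reduce to the case in which the $\chi_i$ generate $\hT$. Let $\Lambda_0$ be their span. Let $\Lambda\subseteq\Lambda_0$ have finite index, and let $\nu$ be the product of the orders of the $\chi_i$ modulo $\Lambda$. The condition for the lattice $\Lambda+\ell^j\hT$ gives
\[ \nu f\in\Sym(\Lambda)_{(\ell)}+\ell^jP_{(\ell)} \]
for every $j$. By the Krull intersection theorem, $\nu f\in\Sym(\Lambda)_{(\ell)}$. So $f$ lies in $\Sym(\Lambda_0)_{(\ell)}$ and satisfies the conditions for $\Lambda_0$. This gives the reduction, and it settles the case where all of the $\chi_i$ are trivial.

Otherwise we may suppose that $\chi_1\notin\ell\hT$. Let $T'$ be the identity component of $\ker\chi_1$, and let $V'=V-\chi_1$. Using the finite subgroups of $T'$, we see that the restriction of $f$ to $T'$ satisfies (**) for $V'$. By induction it agrees with the restriction of an element of $R(V')_{(\ell)}$. After subtracting this element we have $f=\chi_1g$.

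Since $\chi_1\notin\ell\hT$, we have $v_\Lambda(\chi_1)\leq0$ for all $\Lambda$. So $g$ satisfies (**) for $V'$. By induction $g\in R(V')_{(\ell)}$, and hence $f\in R(V)_{(\ell)}$.

For (b), if all of the $\chi_i$ are trivial then the condition for $\fk=\ft(\Q)$ makes $f$ constant. Otherwise take any nontrivial $\chi_1$, and again restrict to its kernel, subtract, and divide. This works because restriction does not raise $\deg_\fk$ when $\chi_1|_\fk=0$, and because $-\deg_\fk\chi_1\leq0$ for all $\fk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:image}]
Use the presentation $T=A$ in Section~\ref{se:irregular}. The edge map $H^\alpha_T\ra H^0(U,\cO(\alpha))_w$, followed by restriction to $U_\emptyset=\ft$, is given by inverting all of the $u$-classes. So it is $b$. Proposition~\ref{pr:sections}(a) now shows that $b(H^\alpha_G)\subseteq D(\alpha)$; the condition on $W$ holds because classes restricted from $G$ are invariant under conjugation.

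Conversely, let $f\in D(\alpha)$. By Proposition~\ref{pr:abelian}(a) there is an integer $c_0$, depending only on the rank of $T$, such that $c_0f=b(x)$ for some $x\in H^\alpha_T$. The transfer of $x$ to $N$ has image $|W|c_0f$. By Proposition~\ref{pr:normalizer}, $c'$ times this transfer is restricted from $G$. So we may take $c=c'|W|c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:interpolation}]
A nontrivial character of $T$ defines a line in $\PP^2(\Q)$, and every rational line arises in this way. For each $j$ choose $m_j+2$ lines through $z_j$. Do this generally, so that none of them passes through another $z_i$ and no three of all these lines meet away from the given points. Give their characters the coefficient $n_\chi=1$.

Add further general lines, with coefficients $1$ or $-1$, until $\sum n_\chi=w+2$. Enlarge $\Sigma$ by characters with coefficient zero so that it generates $\hT$, and choose the trivial summand of $\alpha$ so that $|\alpha|=2w$.

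Rationally the spectral sequence collapses, so $b(H^\alpha_T)\tens\Q=H^0(U_\Q,\cO(\alpha))_w$. By Proposition~\ref{pr:sections}(b), this is the space of forms of degree $w$ whose order of vanishing along each $\fk$ is at least
\[ w-\sum_{\chi|_\fk\neq0}n_\chi=\sum_{\chi|_\fk=0}n_\chi-2. \]
For $\fk=0$ this number is $w$, so the condition is automatic. For $\fk=z_j$ it is $m_j$. For every other $\fk$ it is at most zero.
\end{proof}

\end{document}
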